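\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathbb{S}}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of strong convergence for a stochastic\\
compartmental model of electrophysiology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns an axon divided into $n$ compartments whose ion channels
switch at random, at rates set by the local voltage. Fan, McGinnis and Mori
showed that the voltage and the local averages of the channel states converge
almost surely to the solution of a deterministic cable equation, with an error
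of order $n^{-1/3}\log n$ for the best averaging window.

We give a short, self-contained proof of their theorem for the general model
and for every window. The channel error is measured by its sums over arcs, and
in this norm the stochastic and deterministic systems can be compared directly.
No corrector or intermediate equation is needed.

The argument requires only Lipschitz data. It also bounds the voltage error by
a multiple of $(n^{-1}\log n)^{1/2}$, which confirms the exponent conjectured
by those authors.
\end{abstract}

\noindent{\bf Keywords:} stochastic ion channels, cable equation,
piecewise-deterministic Markov process, strong law of large numbers

\section{Introduction}
\subsection{Model background}

The voltage across the membrane of an axon spreads along its length and is
driven by currents through ion channels. Each channel moves at random among
finitely many configurations. Cable equations of Hodgkin--Huxley type keep
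track only of the proportion of channels in each configuration, and one would
like to know how large an error this simplification causes.

Without spatial extent, the question belongs to the theory of fluid limits
\citep{Kurtz,DN}, which \citet{PTW} applied to neuron models. For channels
placed at points of a continuous cable, \citet{Austin} proved convergence in
probability, and \citet{RTW} developed general limit theorems.
Supremum-norm limits for lattice reaction--diffusion systems with many
particles per site appear in \citep{Blount,DNN}.

We study the compartmental model of \citet{FMM}, who obtained an almost sure
error bound by homogenization. They interpolate the local channel averages
smoothly and use the result as a coefficient in an intermediate random partial
differential equation (PDE). They then estimate the second derivative of its
solution in a H\"older norm, construct a corrector, and control the size and
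the number of the corrector's jumps. Two comparisons connect the intermediate
PDE to the stochastic model and to the limit. We know of no other proof of
their theorem.

The present paper makes three contributions. First, it replaces that
construction by one direct comparison. The reason this is possible is that the
lattice heat kernel is a mixture of uniform distributions on intervals, so the
voltage responds to a current only through its sums over arcs. Second, the
comparison gives the rate $n^{-1/2}$ for the voltage, up to a logarithm, as
conjectured in \citep[Section 5]{FMM}. Third, it removes the differentiability
assumptions on the coefficients and the initial data.

The tools are classical. Closest in strategy is \citet{Austin}, who also
combines a weak norm for the channels ($H^{-1}$), a strong norm for the
voltage, a martingale estimate and Gronwall's lemma. Norms built from partial
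sums are known in numerical analysis as Spijker norms (see \citealp{Spijker}),
and \citet{KHT} use a supremum over intervals for Markov processes on graphons.
Our norm is a version of theirs in which the length of the interval is
restricted. The exponential martingale estimate is the standard one, as in
\citep{DN}.

\subsection{The compartmental model and its limit}

Fix $D,L>0$ and $I,J\in\mathbb{N}$. The axon is the circle $\Sc=\R/L\Z$. For
$n\in\mathbb{N}$ put $h=L/n$, and place compartment $k\in\Z_n=\Z/n\Z$ at the
point $hk$. A function $\phi$ on $\Sc$ is also regarded as a function on
$\Z_n$, by $\phi^{(k)}=\phi(hk)$. Write
\[
(\Delta_hf)^{(k)}=h^{-2}\big(f^{(k+1)}-2f^{(k)}+f^{(k-1)}\big),\qquad
P^h_t=e^{tD\Delta_h},\qquad P_t=e^{tD\partial_x^2}.
\]
Both heat semigroups are contractions for the supremum norm
$\|\cdot\|_\infty$.

\medskip\noindent{\bf Stochastic model. }
Compartment $k$ has a voltage $V^{(k)}$ and one channel of each type $i\le I$.
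The variable $Z^{(k)}_{i,j}$ is the indicator that this channel is in
configuration $j\le J$. Given currents $g_{i,j}$ and rates $A_{i,(a,b)}$,
$a\ne b$, the dynamics are
\begin{align}
\dot V^{(k)}&=D(\Delta_hV)^{(k)}+\sum_{i,j}Z^{(k)}_{i,j}\,g_{i,j}(V^{(k)}),
\label{E:V}\\
Z^{(k)}_{i,j}(t)&=Z^{(k)}_{i,j}(0)
+\sum_{a\ne j}\Big(R^{(k)}_{i,(a,j)}(t)-R^{(k)}_{i,(j,a)}(t)\Big),
\label{E:Z}
\end{align}
where, for independent unit rate Poisson processes $Y^{(k)}_{i,(a,b)}$ that are
independent of the initial state,
\begin{equation}\label{E:R}
R^{(k)}_{i,(a,b)}(t)=Y^{(k)}_{i,(a,b)}
\Big(\int_0^tA_{i,(a,b)}(V^{(k)}(s))\,Z^{(k)}_{i,a}(s)\,ds\Big).
\end{equation}
This is the usual representation of a channel that jumps from $a$ to $b$ at
rate $A_{i,(a,b)}(V^{(k)})$. We use only its basic property: the counting
processes \eqref{E:R} have no common jumps, and each becomes a local
martingale, in their joint filtration, when the integral in its argument is
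subtracted \citep[Chapter 6]{EK}.

We regard $Z^{(k)}$ as a column vector in $\R^{IJ}$ and $g=(g_{i,j})$ as a row
vector, so that the sum in \eqref{E:V} is $g(V^{(k)})Z^{(k)}$. Define the
matrix $B(u)$ by
\[
(B(u)y)_{i,j}=\sum_{a\ne j}
\big(A_{i,(a,j)}(u)\,y_{i,a}-A_{i,(j,a)}(u)\,y_{i,j}\big).
\]
Column vectors carry the maximum norm, and matrices and row vectors the induced
operator norm. Time is often written as a subscript.

\medskip\noindent{\bf PDE model. }
The limit is $\partial_tv=D\partial_x^2v+g(v)z$, $\partial_tz=B(v)z$. As in
\citep{FMM}, a solution is a continuous map
$(v,z):\R_+\times\Sc\to\R\times[0,1]^{IJ}$ such that
\begin{equation}\label{E:PDE}
v_t=P_tv_0+\int_0^tP_{t-s}\big(g(v_s)z_s\big)\,ds,\qquad
z_t=z_0+\int_0^tB(v_s)z_s\,ds.
\end{equation}

\begin{assumption}[Coefficients]\label{A:coef}
Each $g_{i,j}:\R\to\R$ is globally Lipschitz, and each
$A_{i,(a,b)}:\R\to\R_+$ is locally Lipschitz.
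\end{assumption}

\begin{assumption}[Initial conditions]\label{A:init}
The functions $v_0$ and $z_0$ are Lipschitz, and $V^{(k)}(0)=v_0(hk)$. For each
$n$ and $i$, the initial configurations of the $n$ channels of type $i$ are
independent, with $\E Z^{(k)}_{i,j}(0)=z_{i,j}(0,hk)$.
\end{assumption}

The processes for different $n$ live on one probability space and may depend on
one another in any way.

\begin{remark}
The hypotheses of \citep[Theorem 1]{FMM} imply these assumptions. That theorem
also requires $g_{i,j}\in\mathcal C^{1,1}$, $A_{i,(a,b)}\in\mathcal C^1$,
$z_0\in\mathcal C^1$ and $v_0\in\mathcal C^2$.
\end{remark}

\subsection{Examples}

\begin{example}[Hodgkin--Huxley model]
Take $I=3$, for sodium, potassium and leak channels, and $J=16$, for the states
of four binary gates. The currents are affine and the rates are smooth, so
Assumption \ref{A:coef} holds. See \citep[Section 1.3]{FMM} for this model and
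for models with missing channels.
\end{example}

\begin{example}[Frozen channels]\label{Ex:frozen}
Take $I=1$, $J=2$, zero rates, $g=(1,-1)$, $v_0=0$ and $z_0=(1/2,1/2)^{\top}$.
Then $v\equiv0$. Summing \eqref{E:V} over $k$ shows that the spatial mean of
$V_t$ is $tS_n/n$, where $S_n$ is a sum of $n$ independent fair signs. Hence
$\|V_t-v_t\|_\infty\ge t|S_n|/n$. For $t>0$, the central limit theorem shows
that this is not $o(n^{-1/2})$, even in probability.
\end{example}

\section{Strong convergence result}

\noindent{\bf Spatial local averages. }
For $p\in[0,1)$ let $N_{h,p}=2\lfloor h^{p-1}/2\rfloor+1$ and
\[
\overline Z^{(k)}=\frac1{N_{h,p}}
\sum_{l\in\Z_n:\ d(k,l)\le\lfloor h^{p-1}/2\rfloor}Z^{(l)},
\]
where $d$ is the distance on the cycle $\Z_n$. These are the lattice values of
the smooth averages of \citet{FMM}. The following is their Theorem 1, under our
weaker assumptions.

\begin{theorem}\label{T:Main}
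Under Assumptions \ref{A:coef} and \ref{A:init}, let $(V,Z)$ solve
\eqref{E:V}--\eqref{E:R} and let $(v,z)$ solve \eqref{E:PDE}. Given
$p\in[0,1)$, $\rho\in(p,1)$ and $T\in(0,\infty)$, there is a finite random
variable $C_\omega$ such that, almost surely,
\begin{equation}\label{E:Main}
\sup_{t\le T}\Big(\max_k|V^{(k)}_t-v(t,hk)|
+\max_{k,i,j}|\overline Z^{(k)}_{i,j}(t)-z_{i,j}(t,hk)|\Big)
\le C_\omega\big(h^p\vee h^{\frac{1-p}2}\vee h^{\rho-p}\big)\,|\log(h^{-1})|
\end{equation}
for all $n$ with $h\ne1$.
\end{theorem}

The value $h=1$ is left out because the logarithm vanishes there; in
\citep{FMM} the averages are defined only for $h<1$. The term $h^{\rho-p}$ will
turn out to be unnecessary.

\medskip\noindent{\bf Sums over arcs. }
An \emph{arc} is a nonempty set of consecutive sites of $\Z_n$. There are at
most $n^2$ arcs. For an integer $1\le N\le n$ and a scalar or vector function
$f$ on $\Z_n$, define the norm
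\[
[f]_N=\frac1N\,\max_{\text{arcs }K,\ |K|\le N}\,\Big|\sum_{k\in K}f^{(k)}\Big|.
\]
Clearly $[f]_N\le\|f\|_\infty$. We deduce Theorem \ref{T:Main} from an estimate
that covers all windows at once.

\begin{theorem}\label{T:Arc}
In the same setting, for each $T$ there is a deterministic constant $C$ such
that for every $n\ge2$, with probability at least $1-2IJn^{-2}$,
\begin{equation}\label{E:Arc}
\sup_{t\le T}\big(\|V_t-v_t\|_\infty+[Z_t-z_t]_N\big)
\le C\sqrt{\frac{\log n}N}\qquad\text{for all }1\le N\le n.
\end{equation}
\end{theorem}

Taking $N=n$ and applying the Borel--Cantelli lemma, we see that the voltage
error is almost surely $O(\sqrt{\log n/n})$. By Example \ref{Ex:frozen}, the
exponent $1/2$ cannot be improved.

\section{Proof of strong convergence}

Fix $T$; all times lie in $[0,T]$. The letter $C$ denotes deterministic
constants that may depend on $T$ and on the data of the model, but not on $n$,
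$N$ or $t$. We write the stochastic system in the same form as \eqref{E:PDE}:
\begin{equation}\label{E:mild}
V_t=P^h_tv_0+\int_0^tP^h_{t-s}\big(g(V_s)Z_s\big)\,ds,\qquad
Z_t=z_0+\int_0^tB(V_s)Z_s\,ds+M_t.
\end{equation}
The first identity is Duhamel's formula. The second defines the noise $M$,
which includes the initial error $M_0=Z_0-z_0$. The plan is to subtract
\eqref{E:PDE} from \eqref{E:mild}.

\medskip\noindent{\bf A priori bounds and noise. }
Differentiating the Gaussian kernel gives
\begin{equation}\label{E:Gauss}
\|\partial_x^mP_t\phi\|_\infty\le Ct^{-m/2}\|\phi\|_\infty,\qquad m=1,2,3.
\end{equation}

\begin{lemma}[A priori bounds]\label{L:apriori}
We have $\|V_t\|_\infty+\|v_t\|_\infty+\Lip(v_t)+\Lip(z_t)\le C$.
\end{lemma}

\begin{proof}
Since $g$ grows at most linearly, \eqref{E:mild} gives
$\|V_t\|_\infty\le C+C\int_0^t\|V_s\|_\infty\,ds$, and Gronwall's lemma bounds
$V$. The functions $v$ and $g(v)z$ are continuous on $[0,T]\times\Sc$, hence
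bounded. By \eqref{E:PDE} and \eqref{E:Gauss},
\[
\Lip(v_t)\le\Lip(v_0)+C\int_0^t(t-s)^{-1/2}\,ds\le C.
\]
As $B$ is locally Lipschitz, it follows that
$|z_t(x)-z_t(y)|\le C|x-y|+C\int_0^t|z_s(x)-z_s(y)|\,ds$, and Gronwall's lemma
bounds $\Lip(z_t)$.
\end{proof}

From now on, $g$ and $B$ are evaluated only on a fixed compact interval, where
they are bounded and Lipschitz. The next lemma is the only probabilistic
estimate. Its proof, by Doob's inequality and a union bound, is in the
Appendix.

\begin{lemma}[Error bound for the noise]\label{L:noise}
For $n\ge2$, with probability at least $1-2IJn^{-2}$,
\[
\sup_{t\le T}\,[M_t]_N\le C\sqrt{\frac{\log n}N}
\qquad\text{for all }1\le N\le n.
\]
\end{lemma}

\medskip\noindent{\bf The lattice heat semigroup. }
We first replace $P_t$ by $P^h_t$ in \eqref{E:PDE}.

\begin{lemma}[Consistency]\label{L:cons}
On $\Z_n$ we have
$\big\|v_t-P^h_tv_0-\int_0^tP^h_{t-s}(g(v_s)z_s)\,ds\big\|_\infty\le Ch$.
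\end{lemma}

\begin{proof}
For smooth $u$, Taylor's formula gives
$\|u''-\Delta_hu\|_\infty\le\min(2\|u''\|_\infty,\,h^2\|u''''\|_\infty)$.
Let $\phi$ be Lipschitz. Differentiating $s\mapsto P^h_{t-s}P_s\phi$ and
applying \eqref{E:Gauss} to $\phi'$, we get
\begin{align*}
\|P_t\phi-P^h_t\phi\|_\infty
&\le D\int_0^t\|(\partial_x^2-\Delta_h)P_s\phi\|_\infty\,ds\\
&\le C\Lip(\phi)\int_0^\infty\min\big(s^{-1/2},h^2s^{-3/2}\big)\,ds
=4Ch\Lip(\phi).
\end{align*}
Use this in \eqref{E:PDE} with $\phi=v_0$ and $\phi=g(v_s)z_s$, whose Lipschitz
constants are bounded by Lemma \ref{L:apriori}.
\end{proof}

Next we show that diffusion turns a bound on arc sums into a pointwise bound.

\begin{lemma}[Smoothing]\label{L:smooth}
For $f:\Z_n\to\R$, $1\le N\le n$ and $0<t\le T$, we have
$\|P^h_tf\|_\infty\le Ct^{-1/2}[f]_N$.
\end{lemma}

\begin{proof}
Extend $f$ periodically to $\Z$, and let $Q$ be the operator that averages over
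a site and its two neighbours. Then $tD\Delta_h=\tau(Q-\mathrm{Id})$ with
$\tau=3Dt/h^2$. Hence $P^h_t$ is convolution with the probability distribution
$q=e^{-\tau}\sum_{l\ge0}\frac{\tau^l}{l!}Q^l\delta_0$ on $\Z$.

If $w(r)$ is a nonincreasing function of $|r|$, then so is $Qw(r)$, because
$Qw(r)-Qw(r+1)=\frac13(w(r-1)-w(r+2))\ge0$ for $r\ge0$. Thus $q$ has this
property. With $c_m=q(m)-q(m+1)\ge0$ we therefore have
\[
q=\sum_{m\ge0}c_m\mathbf 1_{[-m,m]},\qquad
\sum_{m\ge0}(2m+1)c_m=1,\qquad \sum_{m\ge0}c_m=q(0).
\]
An interval of $2m+1$ integers splits into at most $1+(2m+1)/N$ intervals of at
most $N$ integers. The sum of $f$ over it is thus at most $(N+2m+1)[f]_N$ in
absolute value, and so
\[
\|P^h_tf\|_\infty\le\sum_{m\ge0}c_m(N+2m+1)[f]_N=\big(Nq(0)+1\big)[f]_N.
\]
Finally, Fourier inversion and the bound $|\sin(\xi/2)|\ge|\xi|/\pi$ on
$[-\pi,\pi]$ give
\[
q(0)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-4Dth^{-2}\sin^2(\xi/2)}\,d\xi
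\le\frac h{\sqrt{Dt}}.
\]
The lemma follows since $Nh\le L$ and $t\le T$.
\end{proof}

\medskip\noindent{\bf Comparison of the two systems. }
The following estimate holds path by path.

\begin{lemma}[Stability]\label{L:stab}
For $1\le N\le n$, the error $E(t)=\|V_t-v_t\|_\infty+[Z_t-z_t]_N$ satisfies
\[
\sup_{t\le T}E(t)\le C\delta,\qquad\text{where }\delta=h+\sup_{t\le T}\,[M_t]_N.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a Lipschitz matrix function on $\Sc$ and $f$ a vector function on
$\Z_n$. On an arc $\{a+1,\dots,a+\ell\}$ with $\ell\le N$, put
$S_r=f^{(a+1)}+\dots+f^{(a+r)}$. Summation by parts gives
\[
\sum_{r=1}^{\ell}\phi^{(a+r)}f^{(a+r)}
=\phi^{(a+\ell)}S_\ell-\sum_{r=1}^{\ell-1}\big(\phi^{(a+r+1)}-\phi^{(a+r)}\big)S_r.
\]
Since $|S_r|\le N[f]_N$ and $\ell h\le L$, we obtain
\begin{equation}\label{E:Abel}
[\phi f]_N\le\big(\|\phi\|_\infty+L\Lip(\phi)\big)[f]_N.
\end{equation}

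Let $G$ be either $g$ or $B$. By \eqref{E:Abel} with $\phi=G(v_s)$ and by Lemma
\ref{L:apriori},
\begin{equation}\label{E:G}
[G(V_s)Z_s-G(v_s)z_s]_N
\le\|(G(V_s)-G(v_s))Z_s\|_\infty+[G(v_s)(Z_s-z_s)]_N\le CE(s).
\end{equation}
Now subtract \eqref{E:PDE} from \eqref{E:mild}. For the channels, use
\eqref{E:G} with $G=B$. For the voltage, use Lemma \ref{L:cons}, then Lemma
\ref{L:smooth}, then \eqref{E:G} with $G=g$. This gives
\begin{align*}
[Z_t-z_t]_N&\le[M_t]_N+C\int_0^tE(s)\,ds,\\
\|V_t-v_t\|_\infty&\le Ch+C\int_0^t(t-s)^{-1/2}E(s)\,ds.
\end{align*}
Adding the two, we find a deterministic constant $C_1$ with
$E(t)\le C_1\delta+C_1\int_0^t(t-s)^{-1/2}E(s)\,ds$. For $\gamma>0$, the finite
number $E^*=\sup_{t\le T}e^{-\gamma t}E(t)$ therefore satisfies
$E^*\le C_1\delta+C_1\sqrt{\pi/\gamma}\,E^*$. The choice $\gamma=4\pi C_1^2$
gives $E^*\le2C_1\delta$, which proves the lemma.
\end{proof}

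\begin{proof}[Proof of Theorem \ref{T:Arc}]
Combine Lemmas \ref{L:noise} and \ref{L:stab}, and note that
$h\le C\sqrt{\log n/N}$ when $n\ge2$ and $N\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The left side of \eqref{E:Main} is at most $C$, by Lemma \ref{L:apriori} and
because $\overline Z$ and $z$ have entries in $[0,1]$. This settles the case
$p=0$. It also shows that any finite number of values of $n$ with $h\neq1$ can
be absorbed into $C_\omega$.

Let $p>0$ and $N=N_{h,p}$. For large $n$ we have
$h^{p-1}/2\le N\le2h^{p-1}\le n$. By the Borel--Cantelli lemma, almost surely
\eqref{E:Arc} holds for all large $n$. For such $n$, $\overline Z^{(k)}$ is the
mean of $Z$ over the arc of $N$ sites centred at $k$, so
\[
|\overline Z^{(k)}_t-z_t(hk)|\le[Z_t-z_t]_N+Nh\Lip(z_t).
\]
Hence the left side of \eqref{E:Main} is at most
\[
C\sqrt{\frac{\log n}N}+CNh\le C\big(h^{\frac{1-p}2}\sqrt{\log n}+h^p\big).
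\]
Since $1\le\sqrt{\log n}\le\log(h^{-1})$ for large $n$, this proves
\eqref{E:Main}.
\end{proof}

\section{Conclusion}

The theorem of \citet{FMM} follows from three properties of the arc norm. The
noise is small in it, multiplication by a Lipschitz function is bounded in it,
and the heat semigroup maps it to the supremum norm with a singularity that is
integrable in time. The proof also locates the source of the exponent $1/3$.
It comes from balancing the bias $Nh$ of a local average against its
fluctuation $N^{-1/2}$. The voltage estimate involves no such bias, and its
exponent is $1/2$.

The argument uses that the axon is one-dimensional, in the summation by parts
and in Lemma \ref{L:smooth}. Like the original proof, it applies on finite time
intervals only.

\begin{thebibliography}{99}

\bibitem[Austin(2008)]{Austin}
Austin, T.D. (2008). The emergence of the deterministic Hodgkin--Huxley
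equations as a limit from the underlying stochastic ion-channel mechanism.
\emph{Ann. Appl. Probab.} 18, 1279--1325.

\bibitem[Blount(1992)]{Blount}
Blount, D. (1992). Law of large numbers in the supremum norm for a chemical
reaction with diffusion. \emph{Ann. Appl. Probab.} 2, 131--141.

\bibitem[Darling and Norris(2008)]{DN}
Darling, R.W.R., \& Norris, J.R. (2008). Differential equation approximations
for Markov chains. \emph{Probab. Surv.} 5, 37--79.

\bibitem[Debussche and Nguepedja Nankep(2017)]{DNN}
Debussche, A., \& Nguepedja Nankep, M.J. (2017). A law of large numbers in the
supremum norm for a multiscale stochastic spatial gene network.
arXiv:1711.06010.

\bibitem[Ethier and Kurtz(1986)]{EK}
Ethier, S.N., \& Kurtz, T.G. (1986). \emph{Markov Processes: Characterization
and Convergence}. Wiley.

\bibitem[Fan et~al.(2025)]{FMM}
Fan, W.-T.L., McGinnis, J.A., \& Mori, Y. (2025). Strong convergence with error
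estimates for a stochastic compartmental model of electrophysiology.
arXiv:2502.02518.

\bibitem[Keliger et~al.(2020)]{KHT}
Keliger, D., Horv\'ath, I., \& Tak\'acs, B. (2020). Local-density dependent
Markov processes on graphons with epidemiological applications.
arXiv:2008.08109.

\bibitem[Kurtz(1970)]{Kurtz}
Kurtz, T.G. (1970). Solutions of ordinary differential equations as limits of
pure jump Markov processes. \emph{J. Appl. Probab.} 7, 49--58.

\bibitem[Pakdaman et~al.(2010)]{PTW}
Pakdaman, K., Thieullen, M., \& Wainrib, G. (2010). Fluid limit theorems for
stochastic hybrid systems with application to neuron models.
\emph{Adv. Appl. Probab.} 42, 761--794.

\bibitem[Riedler et~al.(2012)]{RTW}
Riedler, M.G., Thieullen, M., \& Wainrib, G. (2012). Limit theorems for
infinite-dimensional piecewise deterministic Markov processes. Applications to
stochastic excitable membrane models. \emph{Electron. J. Probab.} 17, no.~55.

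\bibitem[Spijker(1971)]{Spijker}
Spijker, M.N. (1971). On the structure of error estimates for finite-difference
methods. \emph{Numer. Math.} 18, 73--100.

\end{thebibliography}

\section{Appendix: Proof of Lemma \ref{L:noise}}

\begin{proof}
By Lemma \ref{L:apriori}, the total jump rate of any one channel is at most a
deterministic constant $\Lambda$ on $[0,T]$. In particular
$\|M_t\|_\infty\le1+\Lambda T$ by \eqref{E:mild}, which proves the bound when
$N<\log n$.

Suppose $N\ge\log n$, and let $\theta=\pm\sqrt{\log n/N}$, so that
$|\theta|\le1$. Fix $(i,j)$ and an arc $K$ with $|K|\le N$. Among the channels
of type $i$ in $K$, let $R^+$ count the jumps into configuration $j$ and $R^-$
the jumps out of it. Their intensities satisfy
$\lambda^++\lambda^-\le\Lambda N$, and
\[
X_t:=\sum_{k\in K}M^{(k)}_{i,j}(t)
=X_0+R^+_t-R^-_t-\int_0^t(\lambda^+_s-\lambda^-_s)\,ds.
\]
Let $\psi(y)=e^y-1-y$, so that $0\le\psi(y)\le y^2$ for $|y|\le1$, and set
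\[
W_t=\exp\Big(\theta X_t
-\int_0^t\big(\psi(\theta)\lambda^+_s+\psi(-\theta)\lambda^-_s\big)\,ds\Big).
\]
Since $R^+$ and $R^-$ have unit jumps and never jump together,
\[
dW_t=W_{t-}\Big((e^{\theta}-1)(dR^+_t-\lambda^+_t\,dt)
+(e^{-\theta}-1)(dR^-_t-\lambda^-_t\,dt)\Big).
\]
Thus $W$ is a positive local martingale. It is bounded on $[0,T]$, so it is a
martingale.

By Assumption \ref{A:init}, $X_0$ is a sum of at most $N$ independent centred
variables with values in $[-1,1]$. Hence
$\E W_0\le(1+\theta^2)^N\le e^{N\theta^2}=n$. The integral in the definition of
$W$ is at most $\theta^2\Lambda NT=\Lambda T\log n$. Doob's maximal inequality
now gives
\[
\mathbb P\Big(\sup_{t\le T}\theta X_t>(6+\Lambda T)\log n\Big)
\le\mathbb P\Big(\sup_{t\le T}W_t>n^6\Big)\le n^{-5}.
\]
There are at most $2IJn^3$ choices of the sign of $\theta$, the pair $(i,j)$,
the integer $N$ and the arc $K$. Outside an event of probability at most
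$2IJn^{-2}$, we therefore have
$\sup_{t\le T}|X_t|\le(6+\Lambda T)\sqrt{N\log n}$ for all of them. Dividing by
$N$ completes the proof.
\end{proof}

\end{document}
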